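\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Quantization of the BKP pole dynamics and exact overlaps in the elliptic Calogero--Moser model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poles of elliptic solutions to the BKP equation move as Calogero--Moser particles stuck together in pairs. We quantize this configuration and find its exact spectral decomposition. The resulting boundary state of the $2N$-particle elliptic Calogero--Moser model integrates a wave function over all positions of $N$ coinciding pairs. For every positive coupling and every real nome we prove that this integral is non-zero on an eigenfunction if and only if all odd charges vanish. It then equals the squared norm of the eigenfunction divided by the squared norm of an eigenfunction of the elliptic model of type $B_N$. The classical version of the selection rule proves Zabrodin's conjecture that all odd flows preserve the pairs, and shows that the pole dynamics is integrable for every $N$.
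\end{abstract}

\section{Introduction}

The study of poles of solutions to soliton equations began with the work of Airault, McKean and Moser \cite{AMM} on the Korteweg--de Vries equation. For the Kadomtsev--Petviashvili (KP) equation, Krichever \cite{K80} identified the motion of poles of elliptic solutions with the elliptic Calogero--Moser (CM) system. For the BKP equation, Rudneva and Zabrodin \cite{RZ} found a system with three-body forces:
\begin{equation}\label{RZ}
\ddot X_i+6\sum_{j\ne i}(\dot X_i+\dot X_j)\wp'(X_{ij})
-72\sum_{j,k\ne i,\ j\ne k}\wp(X_{ij})\wp'(X_{ik})=0,
\end{equation}
where $X_{ij}=X_i-X_j$ and $i=1,\dots,N$. They left its integrability and its Hamiltonian meaning open.

Zabrodin \cite{Z21} then obtained (\ref{RZ}) from the third flow of $n=2N$ CM particles that stick together in pairs, and conjectured that all odd flows preserve the pairs. For the relativistic deformation of (\ref{RZ}) introduced in \cite{KZ}, he proved the analogous invariance and observed that the space of pairs is a \emph{Lagrangian} submanifold \cite{Z23}.

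A Lagrangian submanifold is quantized by a single state. If the odd Hamiltonians vanish on it, the state should be annihilated by the odd charges. Such states are called integrable boundary states \cite{GZ,PPV}, and the central problem about them is to find their overlaps with the eigenstates. This has been done for many spin chains, by the Bethe ansatz or by separation of variables \cite{BDWC,LKZ,Gombor,EGR,XYZ}. We know of no such formula for an elliptic many-body system. Our goal is to define the state that corresponds to (\ref{RZ}) and to find all its overlaps.

Let the periods be $2\pi$ and $2\pi\tau$, let $p=e^{2\pi i\tau}$, and put
\[
V(x)=\frac1{4\sin^2(x/2)}-2\sum_{l\ge1}\frac{l\,p^l}{1-p^l}\cos lx=\wp(x)+\mathrm{const}.
\]
For $g>0$ and $\kappa=g(g-1)$ we consider the Hamiltonians
\begin{equation}\label{H}
H=-\Delta+\kappa\sum_{\alpha>0}(\alpha\cdot\alpha)\,V(\alpha\cdot x)
\end{equation}
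for two root systems. The first is $A=\{e_i-e_j\}\subset\mathbb R^n$, with $n=2N$. The second is $B=\{\pm e_i\pm e_j,\pm e_i\}\subset\mathbb R^N$. Wave functions have the form
\[
\psi=\delta P,\qquad \delta(x)=\prod_{\alpha>0}\Bigl|2\sin\frac{\alpha\cdot x}2\Bigr|^g,
\]
where $P$ is invariant under the Weyl group and $2\pi$-periodic in each variable. The norm is $\|P\|^2=\int|P|^2\delta^2dx/\int\delta^2dx$.

Each model has an orthogonal basis of joint eigenfunctions of its commuting operators, which depend analytically on $p\in(-1,1)$ and equal $1$ at $x=0$ (Section 3). They are labelled by the highest weights of the Jacobi polynomials to which they reduce at $p=0$. For $A$ we denote them by $P_\lambda$, with integers $\lambda_1\ge\dots\ge\lambda_n$. For $B$ we denote them by $Q_\mu$, with integers $\mu_1\ge\dots\ge\mu_N\ge0$. For a vector $\mu$ with $N$ components put
\[
\hat\mu=(\mu_1,\dots,\mu_N,-\mu_N,\dots,-\mu_1).
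\]
The labels $\lambda=\hat\mu$ are exactly those for which $P_\lambda$ is even, or equivalently for which all odd charges vanish.

The boundary state is the functional
\begin{equation}\label{B}
\BB(P)=\frac{\int P(X_1,X_1,\dots,X_N,X_N)\,\delta_2(X)\,dX}{\int\delta_2(X)\,dX},
\qquad \delta_2=\prod_{i<j}\Bigl|2\sin\frac{X_{ij}}2\Bigr|^{4g},
\end{equation}
with integration over $[0,2\pi]^N$. Up to a constant, it is the integral of the leading coefficient of $\psi$ over the locus of pairs, with no weight. Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge1$, $g>0$ and $-1<p<1$. Then
\begin{equation}\label{overlap}
\BB(P_\lambda)=
\begin{cases}
\|P_\lambda\|^2\big/\|Q_\mu\|^2&\text{if }\lambda=\hat\mu,\\[2pt]
0&\text{if $\lambda$ is not of this form.}
\end{cases}
\end{equation}
The energies of $P_{\hat\mu}$ and $Q_\mu$ are related by $E^A_{\hat\mu}=2E^B_\mu$.
\end{theorem}

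In particular, no overlap allowed by the selection rule vanishes, for any value of the parameters. For every compactly supported function $\chi$ we obtain
\begin{equation}\label{trace}
\sum_\lambda\frac{\BB(P_\lambda)}{\|P_\lambda\|^2}\,\chi(E^A_\lambda)
=\sum_\mu\frac{\chi(2E^B_\mu)}{\|Q_\mu\|^2}.
\end{equation}
Thus the amplitude for $2N$ particles that start at one point to end in pairs equals the return amplitude to the origin in the $N$-particle model of type $B$.

The closest earlier result is the case $p=0$. There (\ref{overlap}) is the Jack limit of a vanishing integral for Macdonald polynomials, conjectured by Rains and proved by Rains and Vazirani \cite{RV} with affine Hecke algebras. For $p\ne0$ there is no product formula for any of the three quantities in (\ref{overlap}), and we argue differently. We expand $\BB(P_{\hat\mu})/\|P_{\hat\mu}\|^2$ and $\|Q_\mu\|^{-2}$ in powers of $p$. After division by their common value at $p=0$, the coefficients are rational functions of $\mu$, with poles at the resonances of perturbation theory. We show that these poles cancel in the difference and apply Liouville's theorem.

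In Section 2 we treat the classical system and prove its integrability. Section 3 describes the quantum eigenfunctions. In Section 4 we prove the selection rule and settle the case $p=0$. In Section 5 the two models are compared through an ordinary differential equation on the elliptic curve. Section 6 completes the proof of Theorem \ref{main}. Two lemmas are proved in the appendix.

\section{Integrals of motion for the pole dynamics}

We use the notation of Wick's theorem. Consider a product of factors, each a polynomial in formal symbols $\varphi(x)$ and their derivatives. Let $\langle\cdots\rangle$ be the sum over all ways to split the symbols into pairs, with no pair inside a single factor. A pair $\varphi(x),\varphi(y)$ contributes $\kappa V(x-y)$, differentiated as required. In this section $\kappa$ is arbitrary and $V$ is $\wp$ plus any constant. Put
\[
J(x)=z+\varphi(x),\qquad T_c(x)=J(x)^2-c\,\varphi'(x).
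\]
This is the stress tensor of a free boson with a background charge.

\begin{lemma}\label{even}
For all $c$ and $k$, the polynomial $\langle T_c(X_1)\cdots T_c(X_k)\rangle$ is even in $z$.
\end{lemma}

\begin{proof}
This is clear for $k\le1$. The pairings between the first two factors contribute
\[
4\kappa VJ(X_1)J(X_2)+2c\kappa V'\bigl(J(X_1)-J(X_2)\bigr)+2\kappa^2V^2-c^2\kappa V'',
\qquad V=V(X_{12}).
\]
Apart from scalar terms independent of $z$, the polar part of this expression at $X_1=X_2$ is
\[
4\kappa\,T_c(X_2)X_{12}^{-2}+2\kappa\,T_c'(X_2)X_{12}^{-1}.
\]
By induction, the odd part in $z$ of our polynomial is an elliptic function of $X_1$ without poles. By symmetry it is independent of all $X_i$. The substitution $\varphi(x)\to-\varphi(-x)$ shows that the polynomial is invariant under $(X,z)\to(-X,-z)$. Hence its odd part is zero.
\end{proof}

The commuting Hamiltonians of the classical CM system with momenta $\xi_l$ are generated by
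\begin{equation}\label{gen}
{\sf I}(z)=\Bigl\langle\prod_{l=1}^n\bigl(z+\xi_l+\varphi(x_l)\bigr)\Bigr\rangle=\sum_kz^{n-k}\,{\sf I}_k .
\end{equation}
This is the classical limit of the formula of Oshima and Sekiguchi \cite{OS}. For the $i$-th pair of particles write
\[
x_{2i-1}=X_i+\tfrac12\varepsilon_i,\quad x_{2i}=X_i-\tfrac12\varepsilon_i,\quad
\xi_{2i-1}=\tfrac12\Pi_i+\varpi_i,\quad \xi_{2i}=\tfrac12\Pi_i-\varpi_i .
\]
Merge the two factors of each pair in (\ref{gen}), including their mutual pairing. With $x=x_{2i-1}$, $x'=x_{2i}$ and the index $i$ omitted, the merged factor is
\begin{equation}\label{pair}
\bigl(\tfrac14\Pi^2-\varpi^2+\kappa V(\varepsilon)\bigr)+J(x)J(x')
+\tfrac12\bigl(J(x)+J(x')\bigr)\Pi-\bigl(\varphi(x)-\varphi(x')\bigr)\varpi .
\end{equation}

For the rest of this section take $\kappa=1$ and $V=\wp$. Put $u_i=\varepsilon_i^2$ and $\varpi_i=\varepsilon_i^{-1}+2\varepsilon_iw_i$. The symplectic form becomes $\sum_i(d\Pi_i\wedge dX_i+dw_i\wedge du_i)$, and (\ref{pair}) is holomorphic at $u_i=0$. So the Hamiltonians extend to the Lagrangian submanifold
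\[
\Lambda=\{u_i=\Pi_i=0,\ i=1,\dots,N\}.
\]
This is the space of pairs of \cite{Z21}. Its coordinates are $X_i$ and $K_i=-4w_i$, and (\ref{pair}) gives
\begin{equation}\label{res}
{\sf I}(z)\big|_\Lambda=\Bigl\langle\prod_{i=1}^N\bigl(K_i+T_1(X_i)\bigr)\Bigr\rangle .
\end{equation}

\begin{theorem}\label{classical}
All odd CM flows preserve $\Lambda$. For $N\ge2$, the system (\ref{RZ}) is one of $N$ commuting, generically independent vector fields with $N$ independent common integrals. The integrals are the coefficients of $z^0,z^2,\dots,z^{2N-2}$ in (\ref{res}), where $K_i=\frac13\dot X_i-2\sum_{j\ne i}\wp(X_{ij})$.
\end{theorem}

\begin{proof}
By Lemma \ref{even}, the odd Hamiltonians vanish on $\Lambda$. Since $\Lambda$ is Lagrangian, their vector fields are tangent to it. They commute and preserve the even Hamiltonians.

The third Hamiltonian of \cite{Z21} is
\[
-{\sf I}_1^3+3{\sf I}_1{\sf I}_2-3{\sf I}_3=-\sum_l\xi_l^3+3\sum_{l\ne k}\xi_l\,\wp(x_l-x_k).
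\]
To first order in $\Pi$ and $u$ it equals
\[
\sum_i\Pi_i\Bigl(3K_i+6\sum_{j\ne i}\wp(X_{ij})\Bigr)
-\sum_iu_i\sum_{j\ne i}\Bigl(3K_i\wp'(X_{ij})+\tfrac12\wp'''(X_{ij})\Bigr).
\]
Hence on $\Lambda$
\[
\dot X_i=3K_i+6\sum_{j\ne i}\wp(X_{ij}),\qquad
\dot K_i=-\sum_{j\ne i}\bigl(12K_i\wp'(X_{ij})+2\wp'''(X_{ij})\bigr).
\]
Eliminating $K_i$ and using $\wp'''=12\wp\wp'$ gives (\ref{RZ}), as in \cite{Z21}.

To check independence, give $z$ degree $1$ and $K_i$ degree $2$. The leading term of (\ref{res}) is $\prod_i(z^2+K_i)$, and that of $\p{\sf I}(z)/\p\Pi_i|_\Lambda$ is $z\prod_{j\ne i}(z^2+K_j)$. So for large distinct $K_i$ the $N$ even Hamiltonians are independent on $\Lambda$, and so are the $N$ odd vector fields.
\end{proof}

By Lie's theorem, (\ref{RZ}) is therefore solvable by quadratures. In the Darboux chart above, $\Lambda$ is the conormal bundle of the locus $u=0$. Its natural quantization is integration over this locus, which is (\ref{B}).

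\section{Eigenfunctions of the quantum models}

Here $R$ is either $A$ or $B$, $r$ is the number of variables ($n$ or $N$), and $W$ is the Weyl group. As usual, $\alpha^\vee=2\alpha/(\alpha\cdot\alpha)$ and $\rho=\frac12\sum_{\alpha>0}\alpha$. Note that $\rho^A=\widehat{\rho^B}$. Operators are written for $\psi$, and we keep the same letters for their action on $P=\psi/\delta$. In statements that apply to both models, $P_\lambda$ denotes an eigenfunction of either. We use three groups of known facts.

\paragraph{Commuting operators.}
There are commuting $W$-invariant differential operators $I_1,\dots,I_r$ with elliptic coefficients, whose symbols $q_1,\dots,q_r$ freely generate $\C[\xi]^W$, and $H$ is a polynomial in them \cite{Ch}. They are limits of polynomials in the elliptic Dunkl operators, and are sections of the spherical Cherednik algebra \cite[Theorem 3.1 and Section 6]{EFMV}.

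The last property means the following. Fix $x^0\in\C^r$. Consider the singular hyperplanes of (\ref{H}) through $x^0$, with positive roots $\alpha$ and reflections $s_\alpha$, and the rational Dunkl operators
\[
D_j=\p_j+g\sum_\alpha\frac{\alpha_j}{\alpha\cdot(x-x^0)}\,(1-s_\alpha).
\]
Let $\psi=\Phi\prod_\alpha(\alpha\cdot(x-x^0))^g$, with $\Phi$ holomorphic and invariant under these reflections. Then $I_k$ acts on $\Phi$ as
\begin{equation}\label{local}
q_k(D)+\sum_{|\sigma|<\deg q_k}f_{k,\sigma}(x)D^\sigma,\qquad f_{k,\sigma}\text{ holomorphic at }x^0 .
\end{equation}
The elliptic Dunkl operators are linear in $g$ and are built from ratios of theta functions. So all coefficients here are polynomial in $g$ and holomorphic in $p$ for $|p|<1$. The Taylor coefficients in $p$ of the coefficients of $I_k$ are Laurent polynomials in the $e^{ix_j}$, divided by powers of $\prod_\alpha(1-e^{i\alpha\cdot x})$.

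For $g>0$ the operators $D_j$ are skew-symmetric for the weight $\prod_\alpha|\alpha\cdot(x-x^0)|^{2g}$. The pairing $(q,\Phi)\mapsto(q(D)\Phi)(x^0)$ is non-degenerate on polynomials of each degree in $x-x^0$ \cite{Ros}.

Every $W$-invariant operator with periodic coefficients that commutes with $H$ is a polynomial in the $I_k$. Indeed, its symbol is annihilated by $\xi\cdot\p_x$. By Berezin's lemma it is polynomial in $x$, hence constant, and we can argue by induction on the order.

\paragraph{Jacobi polynomials \cite{HS,Opdam}.}
At $p=0$ the joint eigenfunctions are the Jacobi polynomials $F_\lambda$, labelled by dominant $\lambda\in\Z^r$ and normalized by $F_\lambda(0)=1$. They form an orthogonal basis. Their Fourier coefficients are non-negative and are supported in the convex hull of $W\lambda$. With $a=\lambda+g\rho$,
\[
HF_\lambda=|a|^2F_\lambda,\qquad I_kF_\lambda=\gamma_k(a)F_\lambda .
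\]
The polynomials $\gamma_k$ generate $\C[a]^W$. Acting on $\psi$, the operator $I_k$ tends to $\gamma_k(-i\p)$ when ${\rm Im}\,\alpha\cdot x\to+\infty$ for all $\alpha>0$. The norms are
\begin{equation}\label{norm}
\|F_\lambda\|^{-2}=\prod_{\alpha>0}\frac{m(\alpha^\vee\cdot a)}{m(g\,\alpha^\vee\cdot\rho)},
\qquad m(x)=\frac{x\,\Gamma(x+g)}{\Gamma(x+1-g)} .
\end{equation}

Apply (\ref{local}) at $x^0=0$. The numbers $(q(D)P)(0)$, $q\in\C[\xi]^W$, are related by a triangular transformation to the values at $0$ of monomials in the $I_k$ applied to $P$. Hence, for any $p$, each Taylor coefficient of a joint eigenfunction is $P(0)$ times a universal polynomial in the eigenvalues. In particular, an analytic joint eigenfunction does not vanish at $0$, and is determined up to a factor by its eigenvalues.

At $p=0$ this defines a power series $F(a)=F(a;x)$ in $x$, whose coefficients are $W$-invariant polynomials in $a$. It is the Taylor series of the Heckman--Opdam hypergeometric function. It has eigenvalues $\gamma_k(a)$ for all $a$, and $F(\lambda+g\rho)=F_\lambda$.

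\paragraph{Pieri rule \cite{DE}.}
Let $\RR$ be the ring of rational functions of $a$ whose denominators are products of factors $\alpha^\vee\cdot a+j$ with $j\in\Z$. The degree of a rational function is the degree of its numerator minus that of its denominator. For every invariant trigonometric polynomial $U$ there is a finite expansion
\begin{equation}\label{pieri}
UF(a)=\sum_{\nu\in\Z^r}d_\nu(a)F(a+\nu),\qquad d_\nu\in\RR,\quad\deg d_\nu\le0 .
\end{equation}
The formulas of \cite{DE} give this for generators of the algebra of such $U$, and the property passes to products. For $R=A$ and $U=\sum_je^{ix_j}$, the non-zero coefficients are
\begin{equation}\label{pieriA}
d_{e_j}(a)=\prod_{k\ne j}\frac{a_j-a_k+g}{a_j-a_k}.
\end{equation}

The next lemma is proved in the appendix, by perturbation theory in the manner of Komori and Takemura \cite{KT}.

\begin{lemma}\label{family}
For $-1<p<1$ there is an orthogonal basis of joint eigenfunctions $P_\lambda$, jointly real-analytic in $x$ and $p$, with $P_\lambda(0)=1$ and $P_\lambda|_{p=0}=F_\lambda$. The coefficient of $p^k$ in $P_\lambda$ is a combination of the $F_{\lambda+\nu}$ with $|\nu|\le C_k$, where $C_k$ does not depend on $\lambda$ or $g$. The coefficients of this combination are continuous in $g>0$.
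\end{lemma}

It is therefore enough to prove the identities of Theorem \ref{main} as identities of power series in $p$, and only for irrational $g$.

\section{The boundary state}

In this section $R=A$. Replace $\xi_l$ by $\p_l$ in (\ref{gen}), placing derivatives on the right, and take $\kappa=g(g-1)$. The coefficients $\hat I_k$ of the resulting operator $\hat I(z)$ commute with $H$ and with each other \cite{OS}. Their symbols are the elementary symmetric polynomials, so they generate the same algebra as the $I_k$. The \emph{odd charges} are the $\hat I_k$ with odd $k$; they change sign under $x\to-x$.

\begin{proposition}\label{selection}
For odd $k$ and every real-analytic symmetric periodic function $P$ we have $\BB(\hat I_kP)=0$. Consequently $\BB(P_\lambda)=0$ unless $\lambda=\hat\mu$.
\end{proposition}

\begin{proof}
Near a point of the pair locus with distinct $X_i$, we have $\psi=\Psi\prod_i|\varepsilon_i|^g$, where $\Psi$ is analytic and even in each $\varepsilon_i$. Put $\psi^{\rm res}=\Psi|_{\varepsilon=0}$. Then $\BB(P)$ is proportional to $\int\psi^{\rm res}dX$.

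Use (\ref{pair}) with $\Pi=\p_X$ and $\varpi=\p_\varepsilon$. The operator $\hat K=\frac14\p_X^2-\p_\varepsilon^2+\kappa V(\varepsilon)$ preserves the stated form of $\psi$. After restriction to $\varepsilon=0$, the factor (\ref{pair}) becomes
\[
\hat K+J(X)^2+J(X)\p_X-g\,\varphi'(X),
\]
where $\hat K$ is applied before the restriction.

Suppose first that $g$ is large. Then all terms vanish to high order at $X_i=X_j$, and we may integrate by parts in each $X_i$. This replaces $J(X_i)\p_{X_i}$ by $-\varphi'(X_i)$, so that
\[
\int(\hat I(z)\psi)^{\rm res}dX=\sum_{S\subset\{1,\dots,N\}}\int
\Bigl\langle\prod_{i\in S}T_{g+1}(X_i)\Bigr\rangle
\Bigl(\prod_{i\notin S}\hat K_i\,\psi\Bigr)^{\rm res}dX .
\]
By Lemma \ref{even} this is even in $z$; the case $p=0$ follows by continuity.

For fixed $P$, the function $\hat I_kP$ is polynomial in $g$. By (\ref{local}) it is analytic in $x$ for every $g>0$. So $\BB(\hat I_kP)$ is analytic in $g>0$, and the first claim holds for all $g$.

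At $p=0$ the eigenvalue of $\hat I(z)$ on $F_\lambda$ is $\prod_j(z+ia_j)$. It is even in $z$ only if $\lambda=\hat\mu$. For any other $\lambda$, some odd charge is non-zero for small $p$. Hence $\BB(P_\lambda)=0$ for small $p$, and by analyticity for all $p$.
\end{proof}

We now prove Theorem \ref{main} at $p=0$, in the normalization that we need. Write $G_\mu$ for the Jacobi polynomials of type $B$. For $\mu\in\Z^N$ put $b=\mu+g\rho^B$, so that $\hat b=\hat\mu+g\rho^A$.

\begin{proposition}\label{trig}
We have
\[
\BB(F_{\hat\mu})=\prod_{\alpha>0\ {\rm long}}\frac{m(g\,\alpha\cdot\rho^B)}{m(\alpha\cdot b)}
=\frac{\|F_{\hat\mu}\|^2}{\|G_\mu\|^2},
\]
where the product is over the long positive roots of $B$.
\end{proposition}

\begin{proof}
Let $U=\sum_je^{ix_j}$. On $\psi$ we have
\[
[H,U]-gU=\sum_je^{ix_j}(-2i\p_j+1-g).
\]
This operator acts on $\psi^{\rm res}$ as $-2i\sum_j\p_{X_j}\circ e^{iX_j}$, so $\BB$ annihilates its image. By (\ref{pieriA}),
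\[
\sum_j(2a_j+1-g)\,d_{e_j}(a)\,\BB(F_{\lambda+e_j})=0 .
\]
Suppose that $\mu$ and $\mu+e_i$ are dominant, and take $\lambda=\hat\mu-e_{n+1-i}$. By Proposition \ref{selection}, only $j=i$ and $j=n+1-i$ contribute. Cancelling the common factor $(2b_i+1)^2-g^2>0$, we get
\[
\frac{\BB(F_{\widehat{\mu+e_i}})}{\BB(F_{\hat\mu})}
=\prod_{k\ne i}\ \prod_{x=b_i\pm b_k}\frac{x\,(x+1-g)}{(x+1)(x+g)} .
\]
Each factor equals both $m(x)/m(x+1)$ and $m(-x)/m(-x-1)$, as a rational function of $x$. Since $\BB(1)=1$, this proves the first equality.

On $\hat b$ the positive roots of $A$ take each value $b_i\pm b_j$ ($i<j$) twice and each value $2b_i$ once. The positive coroots of $B$ take each of these values once on $b$. So the second equality follows from (\ref{norm}).
\end{proof}

\section{The quantum spectral curve}

From now on $g$ is irrational. Let $\mathcal E$ be the $W$-orbit of $e_1$. In both models it consists of $n$ vectors, and exactly $n-1$ positive roots are not orthogonal to $e_1$. To an eigenfunction we attach the function of one variable
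\[
f(y)=\bigl(2\sin\tfrac y2\bigr)^{(n-1)g}P_\lambda(ye_1),\qquad0<y<2\pi .
\]
The next lemma, proved in the appendix, says that $f$ satisfies a quantum version of the equation of the spectral curve. For type $A$, equations of this kind appear in \cite{Skl,KMS,GN}. Classical spectral curves with an involution are related to models of type $BC_N$ in \cite{ACL}. What we need is that both quantum models lead to the same class of equations.

\begin{lemma}\label{ode}
In both models $Lf=0$, where $L=\p_y^n+\sum_{j<n}A_j(y)\p_y^j$ has the following properties.
\begin{itemize}
\item[(i)] The $A_j$ are elliptic functions with poles only at the periods. They depend holomorphically on $p$ near $p=0$.
\item[(ii)] The coefficients of $y^{g-1}\circ L\circ y^{1-g}$ have at most simple poles at $y=0$.
\item[(iii)] At $p=0$, the operator $L$ tends to $\prod_{e\in\mathcal E}(\p_y-i\,a\cdot e)$ as $y\to+i\infty$, where $a=\lambda+g\rho$.
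\end{itemize}
\end{lemma}

\begin{proposition}\label{compare}
We have $P_{\hat\mu}(ye_1)=Q_\mu(ye_1)$ and $E^A_{\hat\mu}=2E^B_\mu$.
\end{proposition}

\begin{proof}
\emph{Floquet multipliers.} Let $p>0$ be small, and let $t^s$ mean $e^{2\pi igs}$. By (ii), $n-1$ of the exponents of $L$ at $y=0$ are $1-g,\dots,n-1-g$. The remaining one is the exponent $(n-1)g$ of $f$. Since $ng\notin\Z$, the Frobenius recursion gives $n-1$ independent solutions of the form $y^{1-g}\times$holomorphic.

Let $M_\pm$ be the operators of continuation from $y=\pi$ to $y=3\pi$ above and below the point $2\pi$, followed by translation back. They are conjugate, because $L$ is invariant under the shift by $2\pi\tau$. Since $P_\lambda$ is periodic and analytic, $M_\pm f=t^{\mp(n-1)/2}f$. On the quotient of the solution space by $f$ we have $M_-=t^{-1}M_+$.

Let $\Sigma$ be the spectrum of $M_+$ on this quotient, viewed as an element of the group ring of $\C^*$. Equality of the spectra of $M_+$ and $M_-$ gives
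\[
\bigl(1-[t^{-1}]\bigr)\Sigma=[t^{(n-1)/2}]-[t^{-(n-1)/2}] .
\]
As $t$ is not a root of unity, this determines $\Sigma$. So in both models $M_+$ has the $n$ distinct eigenvalues $t^{(n-1)/2},t^{(n-3)/2},\dots,t^{-(n-1)/2}$, whatever $p$ is.

\emph{Equality of the operators.} Let $L^A$ and $L^B$ be the operators for $P_{\hat\mu}$ and $Q_\mu$. Suppose that
\[
L^A-L^B=p^kK+O(p^{k+1}),\qquad K\ne0 .
\]
By (i), the coefficients of $K$ are linear combinations of $1$, $\sin^{-2}(y/2)$ and its derivatives. By (ii), the leading coefficient of $K$ has at most a simple pole, so it is a non-zero constant. Thus $K\to S(\p_y)$ as $y\to+i\infty$, where $S$ is a non-zero polynomial of degree less than $n$.

By (iii), both operators at $p=0$ have the limit $T(\p_y)$, where $T(z)=\prod_j(z^2+b_j^2)$. So $k\ge1$. Let $L_0$ be their common value at $p=0$. Since $L^A$ and $L^B$ have the same simple multipliers, the first variation of the multipliers of $L_0$ in the direction $K$ is zero.

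The operator $L_0+sK$ has a regular singular point at $e^{iy}=0$. Its multipliers are $e^{2\pi z}$, where $T(z)+sS(z)=0$. Hence $S$ vanishes at all $n$ roots of $T$, which is impossible. So $L^A=L^B$. The solution with exponent $(n-1)g$ is unique up to a factor, and the first claim follows.

\emph{Energies.} On $P$ the Hamiltonian acts as
\begin{equation}\label{HP}
H=-\Delta-g\sum_{\alpha>0}\cot\frac{\alpha\cdot x}2\,\p_\alpha+g^2|\rho|^2+U_p(x),
\quad U_p=\kappa\sum_{\alpha>0}(\alpha\cdot\alpha)\bigl(V-V|_{p=0}\bigr)(\alpha\cdot x).
\end{equation}
Write $Q_\mu=1+c|x|^2+\dots$. The function $P_{\hat\mu}$ has total momentum zero, so the first claim gives
\[
P_{\hat\mu}=1+\frac{cn}{n-1}\sum_j(x_j-\bar x)^2+\dots,
\]
where $\bar x$ is the mean of the $x_j$. At $x=0$ the derivative terms of (\ref{HP}) give $-2cn(1+ng)$ for $A$ and $-cn(1+ng)$ for $B$. Both $|\rho|^2$ and $\sum_{\alpha>0}\alpha\cdot\alpha$ are twice as large for $A$ as for $B$. Hence $E^A_{\hat\mu}=2E^B_\mu$.
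\end{proof}

\section{Analytic properties of the overlaps}

\subsection{Continuation in the quantum numbers}

Since $g$ is irrational, every function in $\RR$ is regular on the set $g\rho+\Z^r$. The points of this set lie in distinct $W$-orbits, so the corresponding series $F(a)$ are linearly independent.

\begin{lemma}\label{offshell}
In each model there are $c_\nu,\tilde c_\nu,E\in\RR[[p]]$ and a series $\PP(a)$ with $\PP(a;0)=1$ such that
\begin{equation}\label{exp}
\PP(a)=\sum_\nu c_\nu(a)F(a+\nu),\qquad
F(a)=\sum_\nu\tilde c_\nu(a)\PP(a+\nu),\qquad
H\PP(a)=E(a)\PP(a).
\end{equation}
The sums are finite in each order in $p$. At $p=0$ we have $c_\nu=\tilde c_\nu=\delta_{\nu0}$ and $E=|a|^2$. The higher coefficients of $c_\nu$ and $\tilde c_\nu$ have negative degree. For dominant $\lambda$ and $a=\lambda+g\rho$ we have $\PP(a)=P_\lambda$, and $c_\nu(a)=\tilde c_\nu(a)=0$ unless $\lambda+\nu$ is dominant.
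\end{lemma}

\begin{proof}
Each Taylor coefficient of $U_p$ is a trigonometric polynomial. Use (\ref{pieri}) to solve $H\Psi=E\Psi$ order by order in $p$, with
\[
\Psi=F(a)+\sum_{\nu\ne0}\beta_\nu(a)F(a+\nu).
\]
Each step divides a rational function of degree at most $0$ by $|a|^2-|a+\nu|^2$. So the coefficients of $\beta_\nu$ are rational of negative degree.

Fix an order in $p$. By Lemma \ref{family}, $\Psi$ is proportional to $P_\lambda$ to that order for all $a=\lambda+g\rho$ with dominant $\lambda$ outside finitely many hyperplanes. These points are Zariski dense. Hence $I_k\Psi=h_k(a)\Psi$ for all $k$, where $h_k$ has rational coefficients.

We show by induction on $l$ that the coefficients $\beta_\nu^{(l)}$ and $h_k^{(l)}$ of $p^l$ lie in $\RR$. Let $Z$ be an irreducible hypersurface which is not of the form $\alpha^\vee\cdot a=j$, $j\in\Z$. By the eigenvalue equation and the inductive assumption,
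\[
\sum_{\nu\ne0}\beta^{(l)}_\nu\bigl(\gamma_k(a+\nu)-\gamma_k(a)\bigr)F(a+\nu)-h_k^{(l)}F(a)
\]
is regular along $Z$. An equation $w(a+\nu)=a+\nu'$ defines a hypersurface only if $w$ is a reflection $s_\alpha$, and then $\alpha^\vee\cdot a\in\Z$ on it. So at a generic point of $Z$ the finitely many points $a+\nu$ lie in distinct $W$-orbits. There the $F(a+\nu)$ are independent, and for each $\nu\ne0$ some difference $\gamma_k(a+\nu)-\gamma_k(a)$ is non-zero. Hence $\beta_\nu^{(l)}$ and $h_k^{(l)}$ are regular along $Z$.

Put $\PP(a)=\Psi/\Psi|_{x=0}$, and define $\tilde c_\nu$ by inverting the first expansion in (\ref{exp}).

Finally let $a=\lambda+g\rho$ with any dominant $\lambda$. In each order, both $\PP(a)$ and $P_\lambda$ are finite combinations of the $F(a+\nu)$. Both are joint eigenfunctions equal to $1$ at $x=0$. If they differed, their first differing coefficient would be a multiple of $F(a)$ by the eigenvalue equations, hence zero by the normalization. So $\PP(a)=P_\lambda$. The vanishing of $c_\nu(a)$ follows from linear independence, and that of $\tilde c_\nu(a)$ follows by inversion.
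\end{proof}

Define
\[
\Omega(a)=\prod_{\alpha\in R}\frac{\Gamma(g+\alpha^\vee\cdot a)}{\Gamma(\alpha^\vee\cdot a)},
\qquad
\omega_\nu(a)=\frac{\Omega(a+\nu)}{\Omega(a)}=\prod_{\alpha>0}\frac{m(\alpha^\vee\cdot(a+\nu))}{m(\alpha^\vee\cdot a)} .
\]
The function $\Omega$ is $W$-invariant, and $\omega_\nu$ is rational of degree $0$. Let $a=\lambda+g\rho$ with $\lambda$ dominant. By (\ref{norm}), $\omega_\nu(a)=\|F_\lambda\|^2/\|F_{\lambda+\nu}\|^2$ if $\lambda+\nu$ is dominant. Otherwise $\omega_\nu(a)=0$, because of the factor belonging to a simple root. In that case we put $\|F_{\lambda+\nu}\|^{-2}=0$.

The coefficients in (\ref{exp}) are real for real $a$. Computing the scalar product of $P_\lambda$ and $F_{\lambda+\nu}$ in two ways gives
\begin{equation}\label{dual}
\frac{c_\nu(a)}{\|P_\lambda\|^2}=\frac{\tilde c_{-\nu}(a+\nu)}{\|F_{\lambda+\nu}\|^2}.
\end{equation}
Divide this by its case $\nu=0$. By Zariski density we obtain the identity of rational functions
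\begin{equation}\label{dual2}
\omega_\nu(a)\,\tilde c_{-\nu}(a+\nu)=c_\nu(a)\,\tilde c_0(a)/c_0(a)\ \in\RR[[p]] .
\end{equation}

From now on $\Omega$, $\omega_\nu$, $\RR$ and $E$ without a superscript refer to $B$. Each root of $A$, evaluated on $\hat b$, is a coroot of $B$ evaluated on $b$. So restriction to the points $\hat b+\eta$, $\eta\in\Z^n$, maps $\RR^A$ into $\RR$ and preserves negativity of the degree. Put
\begin{equation}\label{s}
s^A(b)=\sum_{\nu\in\Z^N}\omega_\nu(b)\,\tilde c^A_{-\hat\nu}(\hat b+\hat\nu),\qquad
s^B(b)=\sum_{\nu\in\Z^N}\omega_\nu(b)\,\tilde c^B_{-\nu}(b+\nu).
\end{equation}
Let $b=\mu+g\rho^B$ with $\mu$ dominant. Summing (\ref{dual}) over $\nu$ for $B$, and using $\sum_\nu c_\nu=1$, we get
\begin{equation}\label{sB}
\|Q_\mu\|^{-2}=s^B(b)\,\|G_\mu\|^{-2}.
\end{equation}
For $A$, apply $\BB$ to the first expansion in (\ref{exp}), and use (\ref{dual}) and Propositions \ref{selection} and \ref{trig}. Whenever $\hat\mu+\eta$ is dominant, this gives
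\begin{equation}\label{sA}
\frac{\BB(P_{\hat\mu+\eta})}{\|P_{\hat\mu+\eta}\|^2}
=\|G_\mu\|^{-2}\sum_{\nu\in\Z^N}\omega_\nu(b)\,\tilde c^A_{\eta-\hat\nu}(\hat b+\hat\nu).
\end{equation}
For $\eta=0$ the right-hand side is $s^A(b)\|G_\mu\|^{-2}$. So it remains to prove that $s^A=s^B$.

We shall use two identities, valid for all $b$ by Zariski density. The first is $E^A(\hat b)=2E(b)$, from Proposition \ref{compare}. The second is
\begin{equation}\label{col}
\sum_{\nu\in\Z^N}\Omega(b+\nu)\,\tilde c^A_{\eta-\hat\nu}(\hat b+\hat\nu)=
\begin{cases}
\Omega(b+\nu_0)\,s^A(b+\nu_0)&\text{if }\eta=\hat\nu_0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here the first line is the definition of $s^A$. The second line follows from (\ref{sA}) and Proposition \ref{selection}.

\subsection{Cancellation of poles}

Suppose that $s^A\ne s^B$, and write
\[
s^A-s^B=p^k\,\Theta(b)+O(p^{k+1}),\qquad\Theta\ne0 .
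\]
Then $k\ge1$, and $\Theta$ is a rational function of negative degree. By (\ref{s}), its poles can lie only on hyperplanes with $\alpha^\vee\cdot b\in\Z$ or $\alpha^\vee\cdot b\in\pm g+\Z$. We show that it has no poles, which is a contradiction.

\paragraph{The hyperplanes $\alpha^\vee\cdot b\in\pm g+\Z$.}
By (\ref{dual2}), $s^B\in\RR[[p]]$. Let $\theta_\nu$ be the $\nu$-th term of $s^A$, and let $\omega_\nu^{\rm long}$ be the part of $\omega_\nu$ that comes from the long roots. As in Proposition \ref{trig}, $\omega^A_{\hat\nu}(\hat b)=\omega_\nu(b)\,\omega^{\rm long}_\nu(b)$. By (\ref{s}) and (\ref{dual2}),
\[
\theta_\nu\in\omega_\nu\,\RR[[p]],\qquad \omega_\nu^{\rm long}\,\theta_\nu\in\RR[[p]] .
\]
Our hyperplane meets only the factor of $\omega_\nu$ with root $\alpha$ as a zero or a pole. If it is not a pole of $\omega_\nu$, the first relation shows that $\theta_\nu$ is regular there. If it is a pole of $\omega_\nu$, it is not a zero of $\omega_\nu^{\rm long}$, and the second relation shows the same.

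\paragraph{The hyperplanes $\alpha^\vee\cdot b=j\in\Z$.}
Take a generic real point $b^0$ on such a hyperplane, and put
\[
b=b(s)=b^0+\tfrac12s\,\alpha,\qquad \nu^*=\nu-(j+\alpha^\vee\cdot\nu)\,\alpha .
\]
Then $\nu\mapsto\nu^*$ is an involution of $\Z^N$, and $s_\alpha(b(s)+\nu)=b(-s)+\nu^*$. Each function $\Omega(b+\nu)$ is holomorphic near $s=0$ and vanishes there. The zero of $\Omega(b)$ is simple if $j\ne0$ and double if $j=0$.

For a polynomial $\chi$ in one variable, consider
\[
Y(b)=\Bigl(\chi(\tfrac12H^A)F^A(\hat b)\Bigr)\Big|_{x=0}
=\sum_{\eta\in\Z^n}\tilde c^A_\eta(\hat b)\,\chi\bigl(\tfrac12E^A(\hat b+\eta)\bigr).
\]
The first expression shows that, in each order in $p$, $Y$ is a polynomial in $b$. It is invariant under the Weyl group of $B$, because signed permutations of $b$ permute the coordinates of $\hat b$.

Let $S\subset\Z^N$ be finite and stable under $\nu\mapsto\nu^*$. Then $\sum_{\nu\in S}\Omega(b+\nu)Y(b+\nu)$ is even in $s$ and vanishes at $s=0$. So it is $O(s^2)$. By the second expression for $Y$, this says that
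\begin{equation}\label{key}
\sum_\eta\Bigl[\,\sum_{\nu\in S}\Omega(b+\nu)\,\tilde c^A_{\eta-\hat\nu}(\hat b+\hat\nu)\Bigr]
\chi\bigl(\tfrac12E^A(\hat b+\eta)\bigr)=O(s^2).
\end{equation}

We work modulo $p^{k+1}$. Put $e^0=|b^0|^2$, and call $\eta$ \emph{resonant} if $\frac12|\widehat{b^0}+\eta|^2=e^0$. There are finitely many resonant $\eta$. Choose $S$ so large that for each of them the bracket in (\ref{key}) is the full sum (\ref{col}).

Only finitely many other $\eta$ occur in (\ref{key}), and the brackets and the coefficients of $E^A$ have poles of bounded order in $s$. Let $\chi$ vanish to a sufficiently high order at the corresponding values $\frac12|\widehat{b^0}+\eta|^2$. Then the non-resonant terms are $O(s^2)$. These values differ from $e^0$, so we can still prescribe any finite jet of $\chi$ at $e^0$.

Since $b^0$ is generic, $|b^0+\nu|^2=e^0$ holds only for $\nu\in\{0,-j\alpha\}$. By (\ref{col}) and $E^A(\hat b)=2E(b)$, equation (\ref{key}) becomes
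\begin{equation}\label{key2}
\sum_{\nu\in\{0,-j\alpha\}}\Omega(b+\nu)\,s^A(b+\nu)\,\chi\bigl(E(b+\nu)\bigr)=O(s^2)\pmod{p^{k+1}} .
\end{equation}

The same argument for $B$, with $Y(b)=(\chi(H^B)F^B(b))|_{x=0}$, gives (\ref{key2}) with $s^B$ in place of $s^A$. We can use one polynomial $\chi$ for both models. Subtracting and taking the coefficient of $p^k$, we obtain
\begin{equation}\label{key3}
\sum_{\nu\in\{0,-j\alpha\}}\Omega(b+\nu)\,\Theta(b+\nu)\,\chi\bigl(|b+\nu|^2\bigr)=O(s^2).
\end{equation}

If $j=0$, the sum has one term. Taking $\chi=1$ to high order at $e^0$ gives $\Omega(b)\Theta(b)=O(s^2)$, so $\Theta$ is regular at $s=0$.

If $j\ne0$, use (\ref{key3}) with $\chi(e)=1$ and with $\chi(e)=e-e^0$, both to high order at $e^0$. Eliminating the term $\nu=-j\alpha$ gives
\[
\Omega(b)\,\Theta(b)\,\bigl(|b|^2-|b-j\alpha|^2\bigr)=O(s^2).
\]
The last factor equals $(\alpha\cdot\alpha)\,js$, and $\Omega(b)$ has a simple zero. So again $\Theta$ is regular at $s=0$.

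Thus $\Theta$ is a polynomial of negative degree, contrary to $\Theta\ne0$. We conclude that $s^A=s^B$. By (\ref{sB}) and (\ref{sA}),
\[
\BB(P_{\hat\mu})\,\|Q_\mu\|^2=\|P_{\hat\mu}\|^2
\]
to all orders in $p$, for every dominant $\mu$ and every irrational $g>0$. By Lemma \ref{family}, this identity and Proposition \ref{compare} extend to all $g>0$ by continuity, and to all $p\in(-1,1)$ by analyticity. Together with Proposition \ref{selection}, this proves Theorem \ref{main}. \qed

\section{Conclusion}

The phase space of the BKP pole dynamics is a Lagrangian submanifold on which all odd CM Hamiltonians vanish. Classically, this makes the system (\ref{RZ}) integrable. In the quantum model it gives a boundary state whose overlaps are determined exactly by (\ref{overlap}). Its spectral measure relative to the origin is the Plancherel measure of the elliptic $B_N$ model.

Some questions are not settled here. We have not constructed a Poisson bracket on $\Lambda$ itself; integrability in Theorem \ref{classical} means commuting flows with a full set of common integrals. It would be useful to express (\ref{overlap}) through determinants built from the operator $L$, as is done for spin chains. Finally, the pairs of Ruijsenaars particles of \cite{KZ,Z23} should satisfy a relativistic version of Theorem \ref{main}, which would deform the integral of \cite{RV} for all values of the Macdonald parameters.

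\section*{Appendix}

\subsection*{Proof of Lemma \ref{family}}

\emph{Eigenfunctions of $H$.} By (\ref{HP}), $H=H_0+U_p$. Here $H_0$ is diagonal in the basis $F_\lambda$ and has compact resolvent. The operator $U_p$ is bounded, holomorphic for $|p|<1$, and self-adjoint for real $p$. By the Kato--Rellich theorem \cite[Ch.~VII, Theorem 3.9]{Kato}, there is an orthonormal eigenbasis of $H$ which, with its eigenvalues, is analytic on $-1<p<1$.

Let $\mathcal H_\epsilon$ be the space in which the coefficients with respect to $F_\lambda/\|F_\lambda\|$ are square summable after multiplication by $e^{\epsilon|\lambda|}$. Multiplication by the $l$-th Fourier term of $U_p$ changes $|\lambda|$ by at most $2l$. This follows from the support of the Fourier coefficients of $F_\lambda$ and from self-adjointness. So for $|p|\le p_0<1$ and small $\epsilon$, $U_p$ is bounded on $\mathcal H_\epsilon$ and holomorphic in $p$.

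Let $\pi_M$ be the projection onto $|\lambda|>M$. An eigenfunction satisfies
\[
\pi_MP=-\bigl(\pi_M(H-E)\pi_M\bigr)^{-1}\pi_MU_p(1-\pi_M)P .
\]
For large $M$ the inverse is given by a Neumann series, both in $L^2$ and in $\mathcal H_\epsilon$. So $P$ is analytic in $p$ with values in $\mathcal H_\epsilon$. Now $|F_\lambda(x)|\le e^{|\lambda||{\rm Im}\,x|}$, and $\|F_\lambda\|^{-1}$ grows polynomially by (\ref{norm}). Hence $P$ is jointly analytic in $x$ and $p$.

\emph{Joint eigenfunctions.} By (\ref{local}), the $I_k$ preserve analytic invariant functions. A partition of unity and the skew-symmetry of the $D_j$ show that, on such functions, the adjoint of $I_k$ is its formal adjoint $I_k^\dagger$. The latter commutes with $H$, so it is a polynomial in $I_1,\dots,I_r$.

Group together the eigenvalue branches of $H$ that coincide identically. Each group spans a finite-dimensional space, which is a full eigenspace for all but countably many $p$. By continuity it is preserved by the $I_k$ for all $p$. On it the $I_k$ are commuting normal matrices, analytic in $p$. Repeated use of Rellich's theorem diagonalizes them simultaneously and analytically.

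The resulting joint eigenfunctions do not vanish at $x=0$, by Section 3, so we can normalize them there. At $p=0$ they are the $F_\lambda$, since the joint spectrum is simple.

\emph{Taylor coefficients.} Let $I_k^{(l)}$ be the coefficient of $p^l$ in $I_k$. The function $I^{(l)}_kF_\lambda$ is rational in the $e^{ix_j}$ and regular, so it is a trigonometric polynomial. Clearing denominators shows that its exponents lie within a fixed distance of the convex hull of $W\lambda$. The same holds for the adjoint operator.

Suppose that $F_{\lambda'}$ occurs in $I_k^{(l)}F_\lambda$. Then each of $\lambda$, $\lambda'$ is within a fixed distance of the convex hull of the orbit of the other. Pairing with the fundamental coweights, and with $\pm(1,\dots,1)$ for $A$, shows that $|\lambda-\lambda'|$ is bounded.

For $\lambda'\ne\lambda$ choose $k$ with $\gamma_k(\lambda'+g\rho)\ne\gamma_k(\lambda+g\rho)$. The eigenvalue equation for $I_k$ determines the $F_{\lambda'}$-component of each Taylor coefficient of $P_\lambda$ from the lower coefficients. The $F_\lambda$-component is fixed by $P_\lambda(0)=1$. Induction gives the bound $C_k$ and continuity in $g$. \qed

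\subsection*{Proof of Lemma \ref{ode}}

Let $W'$ be the stabilizer of $e_1$, and let $R'$ be the set of roots orthogonal to $e_1$. In both models, $\C[\xi]^{W'}$ is a free $\C[\xi]^W$-module with basis $1,\xi_1,\dots,\xi_1^{n-1}$.

\emph{Construction of $L$ and property (i).} Let $\delta'$ be the part of $\delta$ that belongs to $R'$, and put $\Phi=\psi/\delta'$. Then $f(y)=\Phi(ye_1)$. Suppose that $y_0$ is not a period. At $y_0e_1$ the Dunkl operators $D'$ in (\ref{local}) are those of $R'$, and $D_1'=\p_1$.

Let $\mathcal O$ be the ring of holomorphic germs at $y_0$. Let $\mathcal M$ be the $\mathcal O$-module spanned by the maps
\[
\Phi\mapsto(q(D')\Phi)(ye_1),\qquad q\in\C[\xi]^{W'},
\]
on $W'$-invariant germs $\Phi$. A non-invariant $q$ gives the same map as its average over $W'$. So by (\ref{local}), $\mathcal M$ is stable under composition with the $I_k$ on the right.

Filter $\mathcal M$ by the degree of $q$. By non-degeneracy of the Dunkl pairing, the associated graded module is $\mathcal O\otimes\C[\xi]^{W'}$, and $I_k$ acts on it as multiplication by $q_k$. Hence there is a unique finite identity
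\begin{equation}\label{ident}
\p_y^n\Phi(ye_1)+\sum_{j<n}\sum_\sigma A_{j,\sigma}(y)\,\p_y^j(I^\sigma\Phi)(ye_1)=0,
\qquad A_{j,\sigma}\in\mathcal O, \tag{A1}
\end{equation}
where $I^\sigma$ runs over monomials in the $I_k$.

The operators acting on $\Phi$ are elliptic in $x_1$. By uniqueness, the $A_{j,\sigma}$ are doubly periodic. They are obtained by triangular elimination, so they are holomorphic in $p$. Replacing the $I_k$ by their eigenvalues gives $L$. The argument for (ii) below shows that the singularities at the periods are poles.

\emph{Property (ii).} Now use (\ref{local}) at $x^0=0$, with the Dunkl operators $D$ of $R$. For $q\in\C[\xi]^{W'}$ put $v_q(y)=(q(D)P)(ye_1)$, and write $v_j$ when $q=\xi_1^j$. Let ``hol'' denote a function holomorphic at $y=0$.

The same elimination gives, for a joint eigenfunction,
\[
v_q=\sum_{j\le\min(\deg q,\,n-1)}{\rm hol}\cdot v_j .
\]
If $q$ is $W$-invariant, we have more precisely
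\begin{equation}\label{inv}
v_q={\rm const}\cdot v_0+y\sum_{j\le\min(\deg q,\,n-1)}{\rm hol}\cdot v_j . \tag{A2}
\end{equation}
Indeed, write the polynomial in the $I_k$ with symbol $q$ as $q(D)+\sum_\sigma f_\sigma(x)D^\sigma$, with lower-order $D^\sigma$, and average this expression over $W$. Then $\sum_\sigma f_\sigma(0)\xi^\sigma$ is $W$-invariant of lower degree, and (\ref{inv}) follows by induction.

As $\alpha$ runs over the positive roots not orthogonal to $e_1$, the vector $s_\alpha e_1$ runs over $\mathcal E\setminus\{e_1\}$. So the definition of $D_1$ gives
\[
v_{j+1}=v_j'+\frac gy\,\bigl(nv_j-v_{\pi_j}\bigr),\qquad
\pi_j=\sum_{e\in\mathcal E}(e\cdot\xi)^j\in\C[\xi]^W .
\]
Put $V_j=y^{ng}v_j$ and $u=V_0/y$. By (\ref{inv}),
\[
V_{j+1}=V_j'+{\rm const}\cdot u+\sum_{l\le j}{\rm hol}\cdot V_l .
\]
By induction, $V_j=yu^{(j)}+\sum_{l<j}{\rm hol}\cdot u^{(l)}$. Since $V_n=\sum_{j<n}{\rm hol}\cdot V_j$, we obtain
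\[
yu^{(n)}+\sum_{l<n}{\rm hol}\cdot u^{(l)}=0 .
\]
Also $f$ equals $y^{1-g}u$ times a holomorphic unit.

This equation is the same as $Lf=0$. To see this, keep the operators $I_k$ in place of their eigenvalues throughout the calculation. We get an identity of the form (\ref{ident}) for all $W$-invariant polynomials $P$. These realize every finite $W'$-invariant jet at $ye_1$ for $y\ne0$, so uniqueness in (\ref{ident}) applies. This proves (ii).

\emph{Property (iii).} At $p=0$ the operators acting on $\Phi$ are holomorphic in $e^{ix_1}$ at $e^{ix_1}=0$, and so is the elimination that gives (\ref{ident}). Their limits are polynomials in $\p_1$ and in the commuting trigonometric operators of $R'$. Taking the remaining limits in the chamber of $R'$ identifies the algebra of such polynomials with $\C[a]^{W'}$. Under this identification $\p_1$ becomes $ia_1$, and the limit of $I_k$ becomes $\gamma_k(a)$.

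The limit of (\ref{ident}) is therefore the monic equation of degree $n$ for $ia_1$ over $\C[a]^W$. Its roots are the $i\,a\cdot e$ with $e\in\mathcal E$. This proves (iii). \qed

\end{document}
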